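\documentclass[11pt,letterpaper]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{\overline{\mathfrak{p}}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bk}{{\boldsymbol{\kappa}}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\loc}{\mathrm{loc}}

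\begin{document}

\title[The nonvanishing criterion for generalised Kato classes]{A short proof of the nonvanishing criterion for\\ generalised Kato classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon and Rotger attached to an elliptic curve $E/\Q$ of positive even analytic rank a generalised Kato class $\kappa_p(E)$ in its $p$-adic Selmer group. Castella, extending joint work with Hsieh, proved that $\kappa_p(E)\neq 0$ exactly when this Selmer group is two-dimensional and has nonzero localisation at $p$. We give a simpler proof of his theorem. Like the earlier proofs, it starts from the explicit reciprocity law and the anticyclotomic main conjecture. The rest is one dimension count and the fact that the plane $\rH^1(\Q_p,V_pE)$ has exactly two isotropic lines. Derived heights, main conjectures for triple products and the $p$-parity theorem are not needed.
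\end{abstract}

\maketitle

\section{Introduction}

By Kolyvagin's theorem, a Heegner point of infinite order forces the Selmer group containing it to have rank one. The diagonal classes of Darmon--Rotger \cite{DR17,DR22} and Bertolini--Seveso--Venerucci \cite{BSV} supply a candidate for the same role in rank two. Let $E/\Q$ be an elliptic curve of positive even analytic rank, with good ordinary reduction at $p>3$. Specialising a $p$-adic family of diagonal classes to weights $(2,1,1)$ produces a \emph{generalised Kato class} $\kappa_p(E)\in\Sel(\Q,V_pE)$. When certain auxiliary $L$-values are nonzero, Darmon and Rotger \cite{DR16} predicted that
\begin{equation}\label{eq:conj}
\kappa_p(E)\neq 0\quad\overset{?}{\Longleftrightarrow}\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2.
\end{equation}

Suppose that the two forms of weight one are theta series of an imaginary quadratic field $K$ in which $p$ splits. Using derived $p$-adic heights, Castella and Hsieh \cite{CH} proved the forward implication in \eqref{eq:conj}, and the converse provided that
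\[
\loc_p:\Sel(\Q,V_pE)\rightarrow E(\Q_p)\hat\otimes\Q_p
\]
is nonzero. Castella \cite[Thm.~5.2.3]{Cas}, adapting his work on CM curves \cite{Cas-CM}, then weakened the hypotheses and showed that this proviso is necessary. He decomposes two Selmer groups of a triple product, bounds the unwanted summands by a theorem of Bertolini--Darmon for a ring class twist of $E$, and obtains a diagonal cycle main conjecture through the equivalence in \cite[Thm.~7.15]{ACR}. He then descends to $K$ and concludes with Nekov\'a\v{r}'s $p$-parity theorem \cite{Nek}. These are the two proofs known to us.

In this note we reprove Castella's theorem in full (see Theorem~\ref{thm:main}). We keep three arithmetic inputs common to both earlier proofs: the reciprocity law relating the diagonal class to the Bertolini--Darmon element $\Theta$, the anticyclotomic main conjecture for $E/K$, and the vanishing of the Selmer group of the quadratic twist $E^K$. What we simplify is the deduction from these inputs, which now has two steps.
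\begin{enumerate}
\item We multiply the diagonal class by the polar parts of Laurent series in the anticyclotomic variable $T$, and count dimensions. If the class vanishes to order $e$ at $T=0$, its multiples have codimension $2e$ in a relaxed-strict Selmer group. Hence $\kappa_p(E)\neq 0$ exactly when the relaxed-strict Selmer group of $E/K$ is a line (Proposition~\ref{prop:count}).
\item The Tate pairing on $\rH^1(\Q_p,V_pE)$ is symmetric, so it has exactly two isotropic lines. The global classes of $E$ fill one of the two, and so do those of $E^K$. It follows that the relaxed-strict Selmer group equals $\ker(\loc_p)$ exactly when $\loc_p\neq 0$ (Lemma~\ref{lem:lines}).
\end{enumerate}
The first step replaces the triple product Selmer groups, their two main conjectures and the theorem on the ring class twist. The second replaces the parity theorem.

The criterion reached in the first step is Castella's \cite[\S5.4]{Cas}, and our count is an elementary form, at the single prime $(T)$, of the usual comparison between main conjectures with and without $p$-adic $L$-functions (see \cite[\S17.13]{Kato}, \cite{ACR}). Division of Iwasawa cohomology classes by $T$ already appears in \cite{How,CH}. The use of isotropic subspaces to compare Selmer groups is familiar from \cite{PR,KMR}, and the two isotropic lines at $p$ are studied in much greater generality in \cite{BKNO}. Our contribution is to show that these elementary tools suffice.

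\section{$p$-adic $L$-functions and diagonal classes}

In this section we fix the hypotheses, define $\kappa_p(E)$, and record the two local properties of the diagonal class that the proof uses.

\subsection{Setting}\label{subsec:setting}

Let $E/\Q$ have conductor $N$ and good ordinary reduction at $p>3$. As in \cite[\S5.2]{Cas}, we assume:
\begin{itemize}
\item[(h1)] $E[p]$ is an absolutely irreducible $G_\Q$-module;
\item[(h2)] there is a prime $q\Vert N$, at which $E[p]$ is ramified in case $q\equiv\pm1\pmod p$;
\item[(h3)] if $p=5$, then $G_\Q\rightarrow\mathrm{Aut}(E[p])$ is surjective.
\end{itemize}
Let $K$ be an imaginary quadratic field in which $q$ is inert, while $p=\pp\ppbar$ and all primes dividing $N/q$ split. Write $\cc$ for a complex conjugation. Let $\ell\nmid 6pN$ be a prime split in $K$, let $\psi$ be a ray class character of $K$ modulo a power of $\ell$, and put $\chi=\psi/\psi^\cc$. We require that
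\begin{equation}\label{eq:Lvalues}
L(E^K,1)\neq 0,\qquad L(E/K,\chi,1)\neq 0,
\end{equation}
and that $\chi\vert_{G_{K_\pp}}$ be residually nontrivial, which is the condition under which $\kappa_p(E)$ is defined in \cite[\S5.1]{Cas}. Let $\Sigma$ be the set of places, of $\Q$ or of $K$, dividing $pN\ell D_K\infty$.

Fix a sufficiently large finite extension $\Phi/\Q_p$, with ring of integers $\sO$, and write $\dim$ for $\dim_\Phi$. Put $V=V_pE\otimes_{\Q_p}\Phi$. At each prime above $p$ we have the ordinary filtration
\[
0\rightarrow V^+\rightarrow V\rightarrow V^-\rightarrow 0,
\]
where $V^-$ is unramified and $V^+\simeq(V^-)^*(1)$. We use the superscripts $\pm$ in the same way for $T_pE$, for its twists and for Hida families.

Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, with Iwasawa algebra $\Lambda=\sO[[T]]$ and tautological character $\Psi:G_K\rightarrow\Lambda^\times$. Thus $\Psi\equiv 1\pmod T$ and $\Psi^\cc=\Psi^{-1}$. Put $R=\Phi[[T]]$. Let $\Theta\in\Lambda$ be the Bertolini--Darmon $p$-adic $L$-function of $E/K$ \cite{BD96}. By its interpolation formula \cite[Thm.~A]{ChHs},
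\begin{equation}\label{eq:theta0}
\Theta(0)=0\quad\Longleftrightarrow\quad L(E,1)L(E^K,1)=0.
\end{equation}

\subsection{Generalised Kato classes}

Let $\bg$ and $\bg^*$ be the CM Hida families attached to $\psi$ and $\psi^{-1}$, with a common weight variable $T$ for which $T=0$ is weight one. Their Galois representations are
\[
V_\bg\simeq\mathrm{Ind}_K^\Q(\psi^{-1}\xi),\qquad V_{\bg^*}\simeq\mathrm{Ind}_K^\Q(\psi\xi)
\]
(see \cite[Cor.~5.2.5]{LLZ} and \cite[\S3.2.3]{BL}). Here $\xi:G_K\rightarrow\Lambda^\times$ is the universal character of the $\Z_p$-extension of $K$ unramified outside $\pp$, normalised by $\xi/\xi^\cc=\Psi$. The self-dual twist $\mathbb{V}$ of $T_pE\otimes V_\bg\otimes_\Lambda V_{\bg^*}$ therefore satisfies
\begin{equation}\label{eq:V}
\mathbb{V}\vert_{G_K}\simeq T_pE\otimes\bigl[\psi^{-1}\xi\oplus(\psi^{-1}\xi)^\cc\bigr]\otimes\bigl[\psi\xi\oplus(\psi\xi)^\cc\bigr]\otimes(\xi\xi^\cc)^{-1}.
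\end{equation}
Taking the first term in both brackets gives the direct summand $\bT=T_pE\otimes\Lambda(\Psi)$.

\begin{defn}
Let $\Delta\in\rH^1(G_{\Q,\Sigma},\mathbb{V})$ be the diagonal class of \cite[\S8.1]{BSV} for $(E,\bg,\bg^*)$, formed with the test vectors of \cite{Hsieh}. Restricting it to $G_K$ and projecting to $\bT$ gives a class
\[
\bk\in\rH^1(G_{K,\Sigma},\bT).
\]
The \emph{generalised Kato class} $\kappa_p(E)\in\rH^1(G_{K,\Sigma},V)$ is the specialisation of $\bk$ at $T=0$.
\end{defn}

Restriction followed by projection is the map in Shapiro's lemma, so this is the class of \cite[Def.~5.1.1]{Cas}.

\subsection{The explicit reciprocity law}

Write $\partial$ for localisation at $\pp$ followed by projection to the minus quotient. The next statement goes back to \cite{CH}; we explain how to read it off from \cite{BSV} and \cite{Hsieh}.

\begin{thm}\label{thm:ERL}
We have $\loc_{\ppbar}(\bk)=0$, and there is an isomorphism of $R$-modules
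\[
\rH^1(K_\pp,\bT^-)\otimes_\Lambda R\simeq R
\]
taking $\partial\bk$ to $\Theta$.
\end{thm}

\begin{proof}
We quote three results.
\begin{itemize}
\item[(a)] Locally at $p$, the class $\Delta$ comes from the submodule $\mathscr{F}\subset\mathbb{V}$ spanned by the pure tensors having at least two of their three factors in the plus parts \cite[Cor.~8.2]{BSV}.
\item[(b)] Let $M$ be the quotient of $\mathscr{F}$ given by the twist of $(T_pE)^-\otimes V_\bg^+\otimes V_{\bg^*}^+$. The Perrin-Riou regulator $\mathrm{Log}:\rH^1(\Q_p,M)\rightarrow\Lambda[1/p]$ takes the image of $\Delta$ to the triple product $p$-adic $L$-function $\mathscr{L}$ \cite[\S7.1 and Thm.~A]{BSV}. As a prime of good reduction gives no exceptional zero at $T=0$, the map $\mathrm{Log}\otimes_\Lambda R$ is an isomorphism (see \cite[Thm.~8.2.3]{KLZ}, \cite[Prop.~7.3]{ACR}).
\item[(c)] Up to a unit of $\Lambda[1/p]$, the element $\mathscr{L}$ is the product of $\Theta$ and a square root of the algebraic part of $L(E/K,\chi,1)$ \cite[Prop.~8.1]{Hsieh}.
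\end{itemize}
The character $\xi$ is ramified at $\pp$ and unramified at $\ppbar$. Hence the plus part of each bracket in \eqref{eq:V} is its first term at $\pp$ and its second term at $\ppbar$. At $\ppbar$ the projection of $\mathscr{F}$ to $\bT$ is therefore zero, and (a) gives $\loc_{\ppbar}(\bk)=0$. At $\pp$ we have $M=\bT^-$, and (b) gives $\mathrm{Log}(\partial\bk)=\mathscr{L}$. By (c) and \eqref{eq:Lvalues}, a unit multiple of $\mathrm{Log}$ is the required isomorphism.
\end{proof}

\section{Selmer groups}

In this section we consider the Selmer groups of the finite-dimensional representations obtained by deforming $V$ to finite order in $T$.

\subsection{Polar parts}\label{subsec:polar}

Put
\[
P=\Phi((T))/R,\qquad P_n=T^{-n}R/R\quad(n\geq 0).
\]
The $R$-module $P$ is divisible, its proper submodules are the $P_n$, and $\dim P_n=n$. For $U\in\{V,V^+,V^-\}$ let $U_n=U\otimes_\Phi P_n(\Psi)$, a successive extension of $n$ copies of $U$.

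For every finite place $v$ of $K$ the group $E(K_v)[p^\infty]$ is finite, so $\rH^0(K_v,V)=0$. For $v\mid p$ we also have $\rH^0(K_v,V^\pm)=0$, because $V^+$ is ramified and Frobenius acts on $V^-$ by a Weil number of absolute value $\sqrt p$. By local duality the corresponding groups $\rH^2$ vanish too. Both vanishing statements pass to $U_n$, and the local Euler characteristic formula gives
\begin{equation}\label{eq:local}
\rH^1(K_v,V_n)=0\quad(v\nmid p),\qquad\quad\dim\rH^1(K_v,U_n)=n\dim U\quad(v\mid p).
\end{equation}

Let $G$ be $G_{K,\Sigma}$ (with $U=V$), or $G_{K_v}$ for some $v\mid p$. Since $\rH^0(G,U_j)=0$ for all $j$, the inclusions $U_j\subset U_m$ are injective on $\rH^1$. We write $\rH^1(G,U_\infty)$ for the union of the groups $\rH^1(G,U_m)$. The sequences $0\rightarrow U_n\rightarrow U_m\xrightarrow{T^n}U_{m-n}\rightarrow 0$ then show that
\begin{equation}\label{eq:torsion}
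\rH^1(G,U_\infty)[T^n]=\rH^1(G,U_n).
\end{equation}

\begin{defn}
Put $V^0=0$ and $V^\emptyset=V$. For $a,b\in\{0,+,\emptyset\}$ (the strict, ordinary and relaxed conditions), let
\[
S_{a,b}=\ker\Bigl\{\rH^1(G_{K,\Sigma},V_\infty)\rightarrow\rH^1(K_\pp,(V/V^a)_\infty)\oplus\rH^1(K_{\ppbar},(V/V^b)_\infty)\Bigr\}.
\]
\end{defn}

By \eqref{eq:torsion}, $S_{a,b}[T^n]$ is the Selmer group cut out by the same conditions in the finite-dimensional space $\rH^1(G_{K,\Sigma},V_n)$. We identify $V_1$ with $V$ by means of the basis $T^{-1}$ of $P_1$, and write
\[
\Sel_{a,b}(K,V)=S_{a,b}[T].
\]

\subsection{Global duality}

We use Poitou--Tate duality in the following form, obtained from \cite[Thm.~I.4.10]{Milne} by passing to the limit. If $F$ is $\Q$ or $K$ and $W$ is a finite-dimensional representation of $G_{F,\Sigma}$ over $\Phi$, then the images of
\[
\rH^1(G_{F,\Sigma},W)\rightarrow\bigoplus_{v\in\Sigma}\rH^1(F_v,W),\qquad
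\rH^1(G_{F,\Sigma},W^*(1))\rightarrow\bigoplus_{v\in\Sigma}\rH^1(F_v,W^*(1))
\]
are exact annihilators under the sum of the local Tate pairings. The next lemma is a case of the Greenberg--Wiles formula.

\begin{lem}\label{lem:duality}
For all $n\geq 1$ we have $\dim S_{\emptyset,+}[T^n]=n+\dim S_{+,0}[T^n]$.
\end{lem}

\begin{proof}
The Weil pairing and an $R$-linear isomorphism $\mathrm{Hom}_\Phi(P_n,\Phi)\simeq P_n$ give $V_n^*(1)\simeq V\otimes P_n(\Psi^{-1})$. Conjugation by $\cc$ thus identifies the cohomology of $V_n^*(1)$ with that of $V_n$, exchanging $\pp$ and $\ppbar$ and respecting the plus parts. We obtain a perfect pairing on the $4n$-dimensional space
\[
\rH^1(K_\pp,V_n)\oplus\rH^1(K_{\ppbar},V_n),
\]
in which each summand pairs only with the other. By \eqref{eq:local} and global duality, the image $I$ of $\rH^1(G_{K,\Sigma},V_n)$ is its own annihilator, so $\dim I=2n$. The subspaces
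\[
J=\rH^1(K_\pp,V_n)\oplus\rH^1(K_{\ppbar},V_n^+),\qquad J'=\rH^1(K_\pp,V_n^+)\oplus 0
\]
are orthogonal, of dimensions $3n$ and $n$, so $J'=J^\perp$. Hence
\[
\dim(I\cap J')=4n-\dim(I+J)=\dim(I\cap J)-n.
\]
The two Selmer groups are the inverse images of $I\cap J$ and $I\cap J'$ in $\rH^1(G_{K,\Sigma},V_n)$.
\end{proof}

\section{The anticyclotomic main conjecture}

Let $X$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)\otimes_{\Z_p}\sO$. In this section we recall the main conjecture for $X$ and extract from it the dimension of $S_{+,+}$.

\begin{thm}[Bertolini--Darmon, Skinner--Urban, Vatsal]\label{thm:IMC}
In the setting of \S\ref{subsec:setting}, the element $\Theta$ is nonzero, $X$ is a torsion $\Lambda$-module, and $\mathrm{char}_\Lambda(X)=(\Theta^2)$ in $\Lambda[1/p]$.
\end{thm}

\begin{proof}
The nonvanishing is proved in \cite{Vat}. The upper bound on $X$ is the main theorem of \cite{BD05}, refined in \cite{PW,KPW}, and the lower bound comes from \cite{SU}. For statements of the two bounds that ask only (h1) of $E[p]$, see \cite[Thm.~F and Thm.~8.1.1]{Sw}.
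\end{proof}

From now on we put $r=\mathrm{ord}_{T=0}\,\Theta$.

\begin{cor}\label{cor:2r}
We have $\dim S_{+,+}=2r$.
\end{cor}

\begin{proof}
This is the standard control argument, with finite groups ignored. Let $\bA=T_pE\otimes\Lambda^\vee(\Psi)$, where $\vee$ denotes the Pontryagin dual. By Shapiro's lemma and \cite[Props.~2.1 and 2.4]{Gr},
\[
X^\vee=\ker\Bigl\{\rH^1(G_{K,\Sigma},\bA)\rightarrow\bigoplus_{v\mid p}\rH^1(K_v,\bA^-)\oplus\bigoplus_{v\in\Sigma,\,v\nmid p\infty}\rH^1(K_v,\bA)\Bigr\},
\]
up to the standard involution of $\Lambda$, which preserves $(T)$. For each term $\rH^1(G,B)$ in this formula there is an exact sequence
\[
0\rightarrow B^G/T^nB^G\rightarrow\rH^1(G,B[T^n])\rightarrow\rH^1(G,B)[T^n]\rightarrow 0,
\]
and $B[T^n]$ is the quotient of $U_n$ by a lattice, where $U$ is $V$ or $V^-$. As $\rH^0(G,U_n)=0$, the group $B^G[T^n]$ is finite. Since $B^G$ is cofinitely generated over $\Lambda$, so is $B^G/T^nB^G$.

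On cofinitely generated $\Z_p$-modules, the functor $\mathrm{Hom}(\Q_p/\Z_p,-)\otimes\Q_p$ is exact and kills finite groups. It therefore takes $\rH^1(G,B)[T^n]$ to $\rH^1(G,U_n)$ and, by \eqref{eq:local}, takes $X^\vee[T^n]$ to $S_{+,+}[T^n]$. Thus $\dim S_{+,+}[T^n]=\mathrm{rank}_{\sO}(X/T^nX)$. For large $n$ this rank is the multiplicity of $(T)$ in $\mathrm{char}_\Lambda(X)$, which is $2r$.
\end{proof}

\section{Main result}

We now state Castella's theorem and carry out the two steps described in the introduction. Classes over $\Q$ are identified with their restrictions to $K$.

\subsection{The nonvanishing criterion}

Put $\Sel(\Q,V)=\Sel(\Q,V_pE)\otimes_{\Q_p}\Phi$, and let $\Sel_0(\Q,V)$ be the kernel of $\loc_p$ on it.

\begin{thm}\label{thm:main}
In the setting of \S\ref{subsec:setting}, suppose that $L(E,1)=0$. Then $\kappa_p(E)\in\Sel_0(\Q,V)$, and the following are equivalent:
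\begin{itemize}
\item[(i)] $\kappa_p(E)\neq 0$;
\item[(ii)] $\dim_{\Q_p}\Sel(\Q,V_pE)=2$, and $\loc_p:\Sel(\Q,V_pE)\rightarrow E(\Q_p)\hat\otimes\Q_p$ is nonzero.
\end{itemize}
When they hold, $\kappa_p(E)$ is a basis of $\Sel_0(\Q,V)$.
\end{thm}

\begin{rem}
This contains all the assertions of \cite[Thm.~5.2.3]{Cas}. There the auxiliary prime $\ell$ is also required to be ordinary for $E$, a condition we do not use.
\end{rem}

\subsection{Two isotropic lines}

\begin{lem}\label{lem:lines}
We have $\Sel_{+,0}(K,V)=\Sel_0(\Q,V)$. This space is all of $\Sel_{\emptyset,0}(K,V)$ if and only if $\loc_p$ is nonzero on $\Sel(\Q,V)$.
\end{lem}

\begin{proof}
The Tate pairing on the plane $H=\rH^1(\Q_p,V)$ is nondegenerate. It is symmetric, because the Weil pairing and the cup product in degree one are both skew-symmetric. The line
\[
H_f=E(\Q_p)\hat\otimes\Phi=\rH^1(\Q_p,V^+)
\]
is isotropic. Hence $H$ is a hyperbolic plane, and it has exactly one other isotropic line $H'$.

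Let $V^K=V_p(E^K)\otimes\Phi$. It agrees with $V$, Weil pairing included, on $G_K\supset G_{\Q_p}$. Restriction gives the decomposition into eigenspaces for $\cc$
\[
\rH^1(G_{K,\Sigma},V)=\rH^1(G_{\Q,\Sigma},V)\oplus\rH^1(G_{\Q,\Sigma},V^K),
\]
and we write classes as $x+y$ accordingly. The local cohomology of $V$ and $V^K$ vanishes away from $p$. So by global duality over $\Q$, the image of each summand in $H$ is its own annihilator, and is therefore $H_f$ or $H'$.

For the first summand, the image is $H_f$ exactly when $\loc_p$ is nonzero on $\Sel(\Q,V)=\loc_p^{-1}(H_f)$. For the second, $L(E^K,1)\neq 0$ implies $\Sel(\Q,V^K)=0$ \cite[Cor.~14.3]{Kato}, so $\loc_p$ maps this summand isomorphically onto $H'$.

If we use $\cc$ to identify the local cohomology at $\ppbar$ with that at $\pp$, the localisations of $x+y$ at $\pp$ and $\ppbar$ are $\loc_p(x)+\loc_p(y)$ and $\loc_p(x)-\loc_p(y)$. Hence
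\[
\Sel_{\emptyset,0}(K,V)=\{x+y\;:\;\loc_p(x)=\loc_p(y)\}.
\]
Such a class has localisation $2\,\loc_p(y)\in H'$ at $\pp$. It is thus ordinary at $\pp$ exactly when $y=0$, in which case $x\in\Sel_0(\Q,V)$. This proves the first assertion. A class with $y\neq 0$ exists exactly when the first summand has image $H'$, which proves the second.
\end{proof}

\subsection{A dimension count}

\begin{prop}\label{prop:count}
The class $\kappa_p(E)$ is nonzero if and only if $\dim\Sel_{\emptyset,0}(K,V)=1$. If $r\geq 1$, it lies in $\Sel_{+,0}(K,V)$.
\end{prop}

\begin{proof}
Multiplication by $\lambda\in P_n$ is a $G_K$-equivariant map $\bT\rightarrow V_n$. Since $\loc_{\ppbar}(\bk)=0$, we get an $R$-linear map
\[
\phi:P\rightarrow S_{\emptyset,0},\qquad\phi(\lambda)=\lambda\bk,
\]
with $\phi(T^{-1})=\kappa_p(E)$. In the same way we get maps $\rH^1(K_\pp,\bT^-)\otimes_\Lambda P_n\rightarrow\rH^1(K_\pp,V_n^-)$. These are injective by the cohomology sequence for multiplication by $T^n$ on $\bT^-$. Both sides have dimension $n$, by Theorem~\ref{thm:ERL} and \eqref{eq:local}, so they are bijective. Theorem~\ref{thm:ERL} therefore identifies $\rH^1(K_\pp,V_\infty^-)$ with $P$ in such a way that
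\[
\partial\phi(\lambda)=\Theta\lambda.
\]
Thus $\partial\circ\phi$ is surjective with kernel $P_r$. If $r\geq 1$ this gives $\partial\kappa_p(E)=0$, which is the last assertion. It also shows that $\ker\phi=P_e$ for some $0\leq e\leq r$, and we have
\begin{equation}\label{eq:e}
\kappa_p(E)\neq 0\quad\Longleftrightarrow\quad e=0.
\end{equation}

Let $D=\phi(P)\simeq P$, and let $b\in\{0,+\}$. Being divisible, $D$ is a direct summand of the $R$-module $S_{\emptyset,b}$, say
\[
S_{\emptyset,b}=D\oplus C_b.
\]
The kernel of $\partial$ on $S_{\emptyset,b}$ is $S_{+,b}$, and $\partial$ is already surjective on $D$. Hence $S_{\emptyset,b}=D+S_{+,b}$. The intersection $D\cap S_{+,b}=\phi(P_r)$ has dimension $r-e$, so
\begin{equation}\label{eq:C}
\dim C_b=\dim S_{+,b}-(r-e),
\end{equation}
which is finite by Corollary~\ref{cor:2r}. For large $n$ we then have $\dim S_{\emptyset,+}[T^n]=n+\dim C_+$, and Lemma~\ref{lem:duality} says that $\dim C_+=\dim S_{+,0}$. Applying \eqref{eq:C} first with $b=0$ and then with $b=+$, we find
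\begin{equation}\label{eq:2e}
\dim C_0=\dim C_+-(r-e)=\dim S_{+,+}-2(r-e)=2e.
\end{equation}
Finally, $\Sel_{\emptyset,0}(K,V)=D[T]\oplus C_0[T]$, where $D[T]$ is a line and $T$ is nilpotent on $C_0$. This space is therefore a line exactly when $C_0=0$. By \eqref{eq:2e} and \eqref{eq:e}, that happens exactly when $\kappa_p(E)\neq 0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:theta0} we have $r\geq 1$, so Proposition~\ref{prop:count} and Lemma~\ref{lem:lines} give
\[
\kappa_p(E)\in\Sel_0(\Q,V)\subset\Sel_{\emptyset,0}(K,V).
\]

Suppose that $\kappa_p(E)\neq 0$. By Proposition~\ref{prop:count} the space on the right is a line, so both spaces equal $\Phi\cdot\kappa_p(E)$. By Lemma~\ref{lem:lines}, $\loc_p$ is nonzero on $\Sel(\Q,V)$. Its kernel and its target are lines, so $\dim\Sel(\Q,V)=2$.

Conversely, suppose that (ii) holds. Then $\Sel_0(\Q,V)$ is a line, and it equals $\Sel_{\emptyset,0}(K,V)$ by Lemma~\ref{lem:lines}. Hence $\kappa_p(E)\neq 0$ by Proposition~\ref{prop:count}.
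\end{proof}

\begin{rem}
Formula \eqref{eq:2e} separates the two divisibilities in Theorem~\ref{thm:IMC}. Given $\Theta\neq 0$, the implication (i)$\Rightarrow$(ii) uses only the Euler system bound $\dim S_{+,+}\leq 2r$. The Skinner--Urban bound $\dim S_{+,+}\geq 2r$ is needed only for (ii)$\Rightarrow$(i). On the other hand, our argument does not recover the formula of \cite{CH} for $\kappa_p(E)$ in terms of derived heights, nor the diagonal cycle main conjecture of \cite{Cas} at primes other than $(T)$.
\end{rem}

\end{document}
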